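\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\ee}{\mathbf e}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
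\newcommand{\Mcal}{\mathcal M}
\newcommand{\st}{\mathsf t}
\newcommand{\wt}{\widetilde}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Generating series of modular symbols in higher genus]{Generating series of modular symbols in $\SL_N$\\ in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branchereau proved that the modular symbols for $\SL_N$ attached to $\GL_1\times\GL_{N-1}$ are the Fourier coefficients of an elliptic modular form of weight $N$. We extend this theorem to $\GL_r\times\GL_{N-r}$ for every $r$, and hence to all maximal parabolic subgroups. The generating series is a Dolbeault class of weight $N$ on the moduli space of complex tori of dimension $r$. For $N\ge 2r$ we deduce that the Hecke component of the modular symbols attached to a cuspidal representation $\Pi$ of $\GL_{2r}$ is given by the Shalika coefficients of a cusp form in $\Pi$. We also determine exactly which $\Pi$ occur.
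\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The work of Kudla--Millson and of Branchereau}
An orthogonal locally symmetric space carries a family of special cycles for each genus $r$. Kudla and Millson \cite{KM} proved that the generating series of their classes is a Siegel modular form of genus $r$. Branchereau \cite{Br1} found the genus one analogue for
\[
S=\SL_N(\R)/\SO(N),\qquad S_\Gamma=\Gamma\backslash S .
\]
His cycles $Z_n(\chi)$ are combinations of modular symbols attached to $\GL_1\times\GL_{N-1}$. His main theorem \cite[Theorem 1.1]{Br1} gives a closed form on $S_\Gamma$, modular of weight $N$ in a variable $\tau$, whose class is
\begin{equation}\label{genusone}
z(\chi)+\sum_{n>0}[Z_n(\chi)]\,q^n .
\end{equation}
The sequel \cite{Br2} studies this lift further on modular curves.

We prove the corresponding theorem in every genus. The dual pair is $(\GL_N,\GL_{2r})$. The cycles are indexed by $r\times r$ matrices that need not be symmetric, so the Siegel space is replaced by the period domain of all complex tori.

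\subsection{Special cycles of genus $r$}
Fix $1\le r<N$ and put
\[
n=rN,\qquad d_r=r(N-r),\qquad m=N-2r .
\]
Let $X^{(k)}$ be the space of positive definite real symmetric $k\times k$ matrices, and $S^{(k)}=X^{(k)}/\R_{>0}$ the subspace of determinant one. Thus $S=S^{(N)}$, and $g$ acts by $z\mapsto gzg^\top$. Let $W=\Mat_{N\times r}(\Q)$, with the bilinear form $\langle a,b\rangle=\tr(a^\top b)$, and let $V=W\oplus W$. For $\vv=(v,w)\in V$ put
\[
Q(\vv)=w^\top v\in\Mat_r(\Q),\qquad \rho_g\vv=(gv,g^{-\top}w),\qquad V_T=Q^{-1}(T).
\]
If $Q(\vv)$ is invertible, then
\[
S_\vv=\{z\in S\mid z\Span(w)=\Span(v)\}\simeq (X^{(r)}\times X^{(N-r)})/\R_{>0}
\]
is a co-oriented submanifold of codimension $d_r$.

A \emph{test function} $\chi$ is a linear combination of characteristic functions of lattice cosets in $V$, that is, a Schwartz function on $V\otimes\A_f$. The group $\GL_N(\A_f)$ acts on test functions through $\rho$, and $\GL_{2r}(\A_f)$ acts through the Weil representation $\omega$ (Section \ref{weil}). We say that $\chi$ has \emph{level} $M\ge3$ if it is fixed by the principal congruence subgroups $K(M)\subset\GL_N(\widehat\Z)$ and $K'(M)\subset\GL_{2r}(\widehat\Z)$. Every $\chi$ has a level.

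Let $\Gamma\subset\SL_N(\Z)$ be a torsion-free subgroup of finite index fixing $\chi$, and let $\Gamma'\subset\SL_{2r}(\Z)$ be the principal congruence subgroup of level $M$. The index $T$ always runs through $M^{-1}\Mat_r(\Z)$. The group
\[
\Gamma'_T=\{\diag(\alpha,\delta)\in\Gamma'\mid T\alpha=\delta T\}
\]
acts on $V_T$ by $(v,w)\mapsto(v\alpha^{-1},w\delta^\top)$ and preserves $\chi$. If $\det T>0$, the entry $\delta$ embeds it in $\SL_r(\Z)$ with finite index $i_T$, and we put
\[
Z_T(\chi)=\frac1{i_T}\sum_{\vv\in\Gamma'_T\backslash V_T}\chi(\vv)\,S_\vv .
\]
This is a locally finite $\Gamma$-invariant cycle, independent of $M$. On $S_\Gamma$ it is a combination of modular symbols attached to $\GL_r\times\GL_{N-r}$, in the sense of Ash and Borel \cite{AB}. We write $[Z_T(\chi)]\in H^{d_r}(S_\Gamma)$ for its Poincar\'e dual. Homology and cohomology have complex coefficients.

\subsection{Modular forms on the space of complex tori}\label{intro:forms}
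Let $\D$ be the space of $\Omega\in\Mat_{2r\times r}(\C)$ with $\det(\operatorname{Im}\Omega,\operatorname{Re}\Omega)>0$, modulo $\GL_r(\C)$. It is open in a Grassmannian. Let $\mathcal L^k$ be the line bundle whose sections satisfy $f(\Omega a)=\det(a)^{-k}f(\Omega)$. For $r\ge2$ the action of $\Gamma'$ on $\D$ is not proper, so we add a metric. Let $\wt Y$ be the space of pairs $(\Omega,h)$, with $h$ a positive Hermitian $r\times r$ matrix, modulo $(\Omega,h)\sim(\Omega a,a^{-1}h\bar a^{-\top})$. Dividing by the scaling of $h$ gives
\[
\pr\colon\wt Y\longrightarrow Y\simeq\SL_{2r}(\R)/\mathrm U(r).
\]

A \emph{form of weight $k$} on $Y$ is an $\mathcal L^k$-valued differential form, taken modulo the ideal generated by the holomorphic $1$-forms of $\D$. The exterior derivative induces a differential $D$ on such forms. It is $\bar\partial$ along $\D$ and $d$ in the other directions. The same definition applies on $S\times Y$ and $S\times\wt Y$. Let $\Mcal^j_k(\Gamma')$ be the $j$-th cohomology group of the $\Gamma'$-invariant forms of weight $k$ on $Y$ of uniform moderate growth. For $r=1$ the space $Y$ is the upper half-plane, and $\Mcal^0_k(\Gamma')$ is the usual space of modular forms.

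To expand an invariant form $F$, restrict it to the points
\begin{equation}\label{tube}
\Omega=\begin{pmatrix}\tau\\1\end{pmatrix},\quad\tau=x+iy,\qquad (y,h)\in B\coloneqq\GL_r(\R)^+\times S^{(r)},
\end{equation}
and use $d\tau\equiv0$ to eliminate $dx$. With $\ee(x)=e^{2\pi ix}$, periodicity in $x$ gives
\[
F=\sum_Tc_T(F)\,q^T,\qquad q^T=\ee(\tr T\tau).
\]
Each $c_T(F)$ is an ordinary differential form on $\Gamma'_T\backslash B$, and $c_T(DF)=dc_T(F)$.

For $\det T>0$ let $B_T\subset B$ be defined by $(Ty)h(Ty)^\top=h$. It has dimension $r^2-1$, and by polar decomposition it is an equivariant deformation retract of $B$. When the integral converges, we call
\[
a_T(F)=\frac1{i_T}\int_{\Gamma'_T\backslash B_T}c_T(F)
\]
the $T$-th \emph{Shalika coefficient} of $F$. For $r=1$ the space $B_T$ is a point, and $a_T$ is the usual Fourier coefficient.

\subsection{The Eisenstein class}
For $\det T>0$, the cycle $Z_T(\chi)$ is refined by a cycle of codimension $n-1$ in $S\times B_T$:
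\[
\mathcal Z_T(\chi)=\sum_{\vv\in V_T}\chi(\vv)\,\bigl\{(z,T^{-1},\R_{>0}\,w^\top zw)\mid z\in S_\vv\bigr\}.
\]
It defines a class $[\mathcal Z_T(\chi)]\in H^{n-1}(S_\Gamma\times\Gamma'_T\backslash B)$. In Section \ref{sec:theta} we construct a theta series $\Theta_\chi$ on $S\times\wt Y$. We put $E_\chi(s)=\pr_*(t^s\Theta_\chi)$, where $t$ is the coordinate on the fibre $\R_{>0}$.

\begin{thm}\label{A}
Let $1\le r<N$ and let $\chi$ be any test function. The form $E_\chi(s)$ continues holomorphically to $s\ne n/2$. Its value $E_\chi$ at $s=0$ is a closed $\Gamma\times\Gamma'$-invariant form of degree $n-1$ and weight $N$, and $C\mapsto E_\chi(C)=\int_CE_\chi$ defines lifts
\[
H_j(S_\Gamma)\longrightarrow\Mcal^{n-1-j}_N(\Gamma').
\]
The classes $[c_T(E_\chi)]\in H^{n-1}(S_\Gamma\times\Gamma'_T\backslash B)$ are given by
\[
\sum_T[c_T(E_\chi)]\,q^T=z(\chi)+\sum_{\det T>0}[\mathcal Z_T(\chi)]\,q^T .
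\]
For $\det T>0$ the integral $a_T(E_\chi)$ converges to a closed form on $S_\Gamma$, and
\[
[a_T(E_\chi)]=[Z_T(\chi)]\in H^{r(N-r)}(S_\Gamma).
\]
\end{thm}

The constant term $z(\chi)$ is the class of the regularized sum \eqref{constant} over the vectors with $v=0$ or $w=0$. The nonzero singular matrices $T$ contribute nothing. For $r=1$ the theorem is \eqref{genusone}, up to conventions on orientations.

\begin{rmk}
The plan of the proof is that of \cite{Br1}: integrate a theta series of Thom forms along $\R_{>0}$, then examine it orbit by orbit. Regularized transgressions of this kind are due to Bergeron, Charollois and Garc\'ia \cite{BCG}. The form $E_\chi$ is a regularized sum of Bochner--Martinelli kernels. It is an analytic relative, for the $N$-th power of the universal complex torus, of the equivariant coherent classes of Kings and Sprang \cite{KS}. For Dolbeault cohomology of non-convex tubes, see \cite{EGW}. What is new here is the Fourier expansion for $r\ge2$, together with its consequences below.
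\end{rmk}

\subsection{Theta lifts}
From now on in this introduction $N\ge2r$. This still covers every maximal parabolic subgroup. For $r\ge2$ the space $\Gamma'_T\backslash B_T$ is not compact, and $a_T$ is not defined on $\Mcal_N^{r^2-1}(\Gamma')$. It therefore takes a further argument to pass from closed forms to automorphic forms.

In Section \ref{weil} we define test functions \emph{of full rank}. Any $\chi$ acquires full rank after applying one explicit Hecke operator (Lemma \ref{hecke}).

\begin{thm}\label{B}
The spaces $\Mcal^j_k(\Gamma')$ are finite-dimensional, and their classes are represented by automorphic forms. There are classes $P_T\in\Mcal^{r^2}_{2r-N}(\Gamma')$ for $\det T>0$, independent of $\chi$ and $\Gamma$, with the following property. If $\chi$ has full rank, then integration against $E_\chi$ defines an adjoint lift
\[
\Lambda_\chi\colon\Mcal^{r^2}_{2r-N}(\Gamma')\longrightarrow H^{d_r}(S_\Gamma),\qquad\text{and}\qquad\Lambda_\chi(P_T)=[Z_T(\chi)].
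\]
In particular, every linear relation among the $P_T$ holds among the $[Z_T(\chi)]$.
\end{thm}

The cuspidal part needs no condition on $\chi$. After enlarging $M$, any $\chi$ is \emph{unramified outside $M$}, meaning that its factor at each $p\nmid M$ is the characteristic function of the integral matrices. We then view $[Z_T(\chi)]$ as a class on
\[
S_M=\GL_N(\Q)^+\backslash S\times\GL_N(\A_f)/K(M),
\]
which is a finite union of copies of $S_{\Gamma(M)}$.

Let $\Pi$ be a cuspidal automorphic representation of $\GL_{2r}(\A)$, trivial on $\R_{>0}$ and unramified outside $M$. Let $\Pi^\vee\boxplus\mathbf 1_m$ be the system of Hecke eigenvalues for $\GL_N$ whose Satake parameters at $p\nmid M$ are those of $\Pi^\vee$ together with $p^{(m-1)/2},p^{(m-3)/2},\dots,p^{(1-m)/2}$. Let $[Z_T(\chi)]_\Pi$ be the projection of $[Z_T(\chi)]$ to the corresponding generalized eigenspace. For a cycle $C$ on $S_M$, let $E_\chi(C)_\Pi$ be the orthogonal projection of $E_\chi(C)$ to $\Pi$. It is a closed form whose coefficients are cusp forms in $\Pi$.

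\begin{thm}\label{C}
For every $\chi$ of level $M$ unramified outside $M$, every $d_r$-cycle $C$ on $S_M$, and every $T$ with $\det T>0$,
\[
\int_C[Z_T(\chi)]_\Pi=a_T\bigl(E_\chi(C)_\Pi\bigr).
\]
\end{thm}

\subsection{The span of the special cycles}
We say that $\Pi$ is \emph{of Shalika type} if, for some Hecke character $\mu$ of finite order, the period
\[
\int_{\R_{>0}\GL_r(\Q)\backslash\GL_r(\A)}\int_{\Mat_r(\Q)\backslash\Mat_r(\A)}\Phi\bigl(\smat1b01\smat a00a\bigr)\,\psi_\A(-\tr b)\,\mu(\det a)^{-1}\,db\,da
\]
is nonzero for some $\Phi\in\Pi$. Here $\psi_\A$ is a nontrivial character of $\A/\Q$. Let $L(s,\Pi)$ be the completed standard $L$-function.

\begin{thm}\label{D}
The following are equivalent.
\begin{enumerate}
\item There are $M$, $\chi$ and $T$ with $[Z_T(\chi)]_\Pi\ne0$.
\item $\Pi$ is of Shalika type, $\Pi_\infty$ has infinitesimal character
\begin{equation}\label{infchar}
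\Bigl\{\pm\tfrac{N-1}2,\pm\tfrac{N-3}2,\dots,\pm\tfrac{N-2r+1}2\Bigr\},
\end{equation}
and either $N>2r$ or $L(\frac12,\Pi)\ne0$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $N=2$ the condition on the central value appears in \cite{Br1}. For $N=2r$, Theorem \ref{D} is essentially contained in the work of Friedberg--Jacquet, Ash--Ginzburg, Grobner--Raghuram and Sun \cite{FJ,AG,GR,Sun}, and we use their results for $N>2r$. Earlier non-vanishing results for generalized modular symbols are in \cite{AB,SV}. The local relation between Shalika periods on $\GL_{2r}$ and $\GL_r\times\GL_{N-r}$-periods is due to Gan \cite{Gan}; see \cite{Geng} for the archimedean case. Theorem \ref{C} is a global cohomological form of that relation.
\end{rmk}

\begin{rmk}
The proof of Theorem \ref{C} shows that Theorem \ref{B} applies to every Hecke component of $[Z_T(\chi)]$, cuspidal or not, with one kind of exception. The exceptions have $p^{(m+1)/2}$ or $p^{-(m+1)/2}$ as a Satake parameter at every $p\nmid M$. For these components we prove Theorem \ref{A} only.
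\end{rmk}

\section{Locally symmetric spaces and special cycles}

\subsection{Special cycles in $S$}
A point $z\in S$ defines the inner product $a^\top z^{-1}b$ on $\R^N$. Let $\vv\in V_\R$ have $T=Q(\vv)$ invertible, and put $v'=vT^{-1}$. Then $e_\vv=v'w^\top$ is the projector onto $\Span(v)$ along $\ker(w^\top)$. We have $z\in S_\vv$ if and only if $e_\vv$ is an orthogonal projector for $z$. Equivalently $zw=vA$ for some $A$, and then $A=T^{-1}w^\top zw$.

\begin{lem}\label{transverse}
The map $\Mat_r(\R)\times S\to W_\R$, $(A,z)\mapsto vA-zw$, is a submersion along its zero locus. The zero locus projects diffeomorphically onto $S_\vv$.
\end{lem}
\begin{proof}
We have $W_\R=v\Mat_r(\R)\oplus\{a\mid w^\top a=0\}$. Varying $A$ gives the first summand. For $a$ in the second, the symmetric matrix $\dot z=av'^\top+v'a^\top$ satisfies $\dot zw=a$. It is tangent to $S$, because the columns of $z^{-1}v'$ lie in $\Span(w)$ and so $\tr(z^{-1}\dot z)=0$. The last assertion follows from the formula for $A$.
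\end{proof}

\subsection{Orientations}
Fix orientations of $W_\R$ and $\Mat_r(\R)$. The lemma identifies the normal space of $S_\vv$ with $W_\R/v\Mat_r(\R)$. We orient it by $o(W_\R)=o(v\Mat_r(\R))\wedge o(\text{normal space})$. For $g\in\GL_N(\R)^+$ and $\alpha,\delta\in\GL_r(\R)^+$ we have
\begin{equation}\label{equiv}
gS_\vv=S_{\rho_g\vv},\qquad S_{(v\alpha^{-1},w\delta^\top)}=S_\vv .
\end{equation}
The co-orientations agree because the groups are connected.

Let $\wt B=\GL_r(\R)^+\times X^{(r)}=\R_{>0}\times B$, and let $\wt B_T=\R_{>0}\times B_T$ for $\det T>0$. The map
\begin{equation}\label{chart}
\wt B_T\longrightarrow\Mat_r(\R),\qquad(y,h)\longmapsto A=yh
\end{equation}
is a local diffeomorphism along $y=T^{-1}$. Indeed, there $T\dot A=T\dot yh+\dot h$, where $T\dot yh$ is an arbitrary skew-symmetric matrix and $\dot h$ an arbitrary symmetric one. This orients the connected manifolds $\wt B_T\simeq\SO(r)\times X^{(r)}$ and $B_T$.

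Each component of $\mathcal Z_T(\chi)$ is the graph of a map $S_\vv\to B_T$. We co-orient it by the tangent space of $B_T$ followed by the normal space of $S_\vv$. In integration along fibres, the fibre is written first. The Poincar\'e dual of a co-oriented cycle has integral $1$ on its normal discs.

\subsection{Quotients}
For $h\in X^{(k)}$ let $\lambda(h)$ be the last successive minimum of the quadratic form $h$ on $\Z^k$, and put $\hgt(h)=\lambda(h)+\lambda(h^{-1})$. By reduction theory, $\hgt$ is proper on $\SL_k(\Z)\backslash X^{(k)}$, and $e^{-c\hgt}$ is integrable for every $c>0$. If $a$ runs through rational matrices with $k$ columns, rank $k$ and bounded denominators, then
\begin{equation}\label{height}
\tr(aha^\top)\gg\lambda(h).
\end{equation}

\begin{prop}
For $\det T>0$ the sum defining $Z_T(\chi)$ is locally finite.
\end{prop}
\begin{proof}
Suppose that $\chi(\vv)\ne0$ and that $z\in S_\vv$ lies in a fixed compact set. With $h=w^\top zw$ we have $\tr(w^\top zwh^{-1})=\tr(v'^\top z^{-1}v'h)=r$. By \eqref{height}, $\hgt(h)$ is bounded. After moving $\vv$ by $\Gamma'_T$ we may assume that $h$ lies in a fixed compact set. Then $\vv$ is bounded.
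\end{proof}

\begin{rmk}
If $\Gamma$ is a congruence subgroup, every modular symbol attached to $\GL_r\times\GL_{N-r}$ is a multiple of some $Z_1(\chi)$. It is the image of $S_\vv$ for some $\vv\in V_1$. By strong approximation for the stabilizer $\SL_{N-r}$, the orbit $\Gamma\vv$ is cut out in $V_1$ by congruences.
\end{rmk}

\section{Thom forms and the Bochner--Martinelli kernel}

\subsection{The Thom form}
Number the entries of $W$ from $1$ to $n$, compatibly with the orientation. Let $\mathcal P$ be the space of positive symmetric operators on $W_\R$. The group $\GL(W_\R)^+$ acts on $\mathcal P\times W_\R$ by $l(H,\sigma)=(lHl^\top,l\sigma)$, and it preserves $|\sigma|^2\coloneqq\langle\sigma,H^{-1}\sigma\rangle$. We use the Mathai--Quillen form \cite{MQ} in its familiar presentation as a Fourier integral:
\begin{equation}\label{U}
U=\int_{W_\R}\ee\bigl(\langle a,\sigma+\tfrac i2Ha\rangle\bigr)\bigwedge_{j=1}^n\bigl(d\sigma+\tfrac i2\,dH\,a\bigr)_j\;da .
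\end{equation}

\begin{prop}\label{thom}
The form $U$ is closed, invariant, and of integral $1$ on the fibres $W_\R$. We can write $U=U^c+d\beta$ with $U^c$ and $\beta$ invariant, where $U^c$ is a Thom form supported in $|\sigma|\le1$. At $H=1$ the coefficients of $U$, $U^c$ and $\beta$ are $O(e^{-2|\sigma|^2})$.
\end{prop}
\begin{proof}
For fixed $a$ the integrand is $\ee(\langle a,\eta\rangle)\,d\eta_1\wedge\dots\wedge d\eta_n$ with $\eta=\sigma+\frac i2Ha$, so it is closed. Invariance follows from the substitution $a\mapsto l^{-\top}a$. At $H=1$ the coefficients of $U$ are polynomials times $e^{-\pi|\sigma|^2}$, and the restriction to the fibre is $e^{-\pi|\sigma|^2}d\sigma_1\wedge\dots\wedge d\sigma_n$.

Let $[c]$ denote the scaling of $\sigma$ by $c$, and let $\iota$ be contraction with the Euler vector field. On $\sigma\ne0$ we have $U=d\beta_0$, where $\beta_0=-\int_1^\infty[c]^*\iota U\,\frac{dc}c$. Take $\beta=f(|\sigma|)\beta_0$, where $f$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$.
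\end{proof}

\subsection{Estimates}
For $\vv\in V_\R$ define $s_\vv\colon S\times\wt B\to\mathcal P\times W_\R$ by
\[
s_\vv(z,y,h)=(H,\sigma_\vv),\qquad Ha=z^{-1}ah,\qquad\sigma_\vv=z^{-1}vyh-w .
\]
With $T=Q(\vv)$ we have
\begin{equation}\label{R}
|\sigma_\vv|^2=R_\vv-2\tr(Ty),\qquad R_\vv=\tr(z^{-1}vyhy^\top v^\top)+\tr(zwh^{-1}w^\top).
\end{equation}
The group $\SL_N(\R)\times\GL_r(\R)^+\times\GL_r(\R)^+$ acts by
\[
(z,y,h)\mapsto(gzg^\top,\alpha y\delta^{-1},\delta h\delta^\top),\quad
\vv\mapsto(gv\alpha^{-1},g^{-\top}w\delta^\top),\quad\sigma\mapsto g^{-\top}\sigma\delta^\top .
\]
The family $s_\vv$ is equivariant, and $R_\vv$ and $\tr(Ty)$ are invariant. The action on $S\times\wt B$ is transitive with compact stabilizers, and we fix an invariant metric.

\begin{lem}\label{estimate}
The norms of $s_\vv^*U$, $s_\vv^*U^c$ and $s_\vv^*\beta$ are $O(e^{4\tr(Ty)-R_\vv})$, uniformly in $\vv$ and on $S\times\wt B$.
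\end{lem}
\begin{proof}
By equivariance we may work at $(1,1,1)$. There the differential of $s_\vv$ is $O(1+R_\vv^{1/2})$. Now apply Proposition \ref{thom} and \eqref{R}.
\end{proof}

\subsection{The form $\varphi$}
Let $\xx=(v,u)\in\Mat_{N\times2r}(\R)$. Choose locally on $\D$ a holomorphic representative $\Omega$, and define on $S\times\wt Y$
\[
\zeta=\xx\Omega,\qquad\xi=z^{-1}\bar\zeta\,\bar h,\qquad
\varphi(\xx)=e^{-\pi\langle\xi,\zeta\rangle}\bigwedge_{j=1}^nD\bigl(\tfrac i2\xi_j\bigr).
\]
Replacing $\Omega$ by $\Omega a$, with $a$ holomorphic, replaces $(\zeta,\xi)$ by $(\zeta a,\xi a^{-\top})$. Since $Da=0$, this multiplies $\varphi$ by $\det(a)^{-N}$. So $\varphi(\xx)$ is a form of degree $n$ and weight $N$. It is closed, because $D\zeta=0$ gives $D\langle\xi,\zeta\rangle=\sum_j\zeta_jD\xi_j$. Directly from the definition,
\begin{equation}\label{phiequiv}
(g,g')^*\varphi(\xx)=\varphi(g^{-1}\xx g')\qquad\text{for }g\in\SL_N(\R),\ g'\in\GL_{2r}(\R)^+.
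\end{equation}

The following identity links $\varphi$ with the special cycles.

\begin{prop}\label{fourier}
Restrict $\varphi$ to the points with $\Omega$ as in \eqref{tube} and $(y,h)\in\wt B$. Then, for $\vv=(v,w)$,
\[
\int_{W_\R}\varphi(v,u)\,\ee(-\langle u,w\rangle)\,du=q^{Q(\vv)}\,s_\vv^*U .
\]
\end{prop}
\begin{proof}
Here $\zeta=v\tau+u$ and $\xi=H\bar\zeta$. Since $\bar\zeta=\zeta-2ivy$, we have
\[
\tfrac i2\xi-w=\sigma_\vv+\tfrac i2H\zeta .
\]
Also $e^{-\pi\langle\xi,\zeta\rangle}=\ee(\langle\zeta,\frac i2\xi\rangle)$ and $\ee(-\langle u,w\rangle)=q^{Q(\vv)}\ee(-\langle\zeta,w\rangle)$. Using $D\zeta=0$, the integrand becomes
\[
q^{Q(\vv)}\,\ee\bigl(\langle\zeta,\sigma_\vv+\tfrac i2H\zeta\rangle\bigr)\bigwedge_j\bigl(d\sigma_\vv+\tfrac i2\,dH\,\zeta\bigr)_j .
\]
As $u$ varies, $\zeta$ runs through $W_\R+ivy$. The integrand is a polynomial times a Gaussian in $\zeta$, so we may move the contour to $W_\R$. This gives \eqref{U}.
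\end{proof}

\section{Theta lift}\label{sec:theta}

\subsection{Weil representation}\label{weil}
To a test function $\chi$ we attach its partial Fourier transform $\phi$, a Schwartz function on $\Mat_{N\times2r}(\A_f)$. On rational points it is
\[
\phi(v,u)=\frac1{\operatorname{covol}(L)}\sum_{w\in W/L}\chi(v,w)\,\ee(-\langle u,w\rangle),
\]
for any sufficiently small lattice $L\subset W$. The map $\chi\mapsto\phi$ is bijective. In terms of $\phi$, the action $\rho(g)\chi=\chi\circ\rho_g^{-1}$ and the Weil representation are
\[
\rho(g)\phi(\xx)=|\det g|^{-r}\phi(g^{-1}\xx),\qquad\omega(g')\phi(\xx)=|\det g'|^{N/2}\phi(\xx g').
\]
For $\alpha,\delta\in\SL_r(\Q)$, the operator $\omega(\diag(\alpha,\delta))$ sends $\chi(v,w)$ to $\chi(v\alpha,w\delta^{-\top})$. This gives the $\Gamma'_T$-invariance used in the introduction.

Let $\widehat\phi$ be the Fourier transform of $\phi$ in all variables. We say that $\chi$ has \emph{full rank} if $\phi$ and $\widehat\phi$ vanish on the rational matrices of rank less than $2r$.

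\subsection{The Eisenstein class}
The theta series is
\[
\Theta_\chi=\sum_{\xx\in\Mat_{N\times2r}(\Q)}\phi(\xx)\,\varphi(\xx).
\]
It is closed, and it is $\Gamma\times\Gamma'$-invariant by \eqref{phiequiv}. Put $G'=\SL_{2r}(\R)$ and $\Omega_0=\binom{i1_r}{1_r}$. We identify $\R_{>0}\times Y$ with $\wt Y$ by $(t,g)\mapsto(g\Omega_0,t1_r)$.

Growth conditions on a form refer to its coefficients in a left-invariant frame on $G'$. A function has \emph{uniform moderate growth} if all its left-invariant derivatives are $O(\|g\|^A)$ for a single $A$. It is \emph{rapidly decreasing} if they are $O(\hgt(gg^\top)^{-A})$ for every $A$.

\begin{prop}\label{eis}
The integral $E_\chi(s)=\pr_*(t^s\Theta_\chi)$ converges for $\operatorname{Re}s>n/2$ and continues holomorphically to $s\ne n/2$. The form $E_\chi=E_\chi(0)$ is closed and does not depend on the trivialization of $\wt Y\to Y$. Its coefficients are $\SO(2r)$-finite and of uniform moderate growth, locally uniformly on $S$. They are rapidly decreasing if $\chi$ has full rank.
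\end{prop}
\begin{proof}
Write $\Theta_\chi=\Theta_0+\frac{dt}t\wedge\Theta_1$, with no $dt$ in $\Theta_0$ or $\Theta_1$. Scaling $h$ by $t$ scales $\xi$ by $t$. So by \eqref{phiequiv}, each coefficient of $\Theta_0$ or $\Theta_1$ at $(z,t,g)$, with $z=g_zg_z^\top$, has the shape
\[
t^{n/2}\sum_\xx\phi(\xx)f(\sqrt t\,g_z^{-1}\xx g).
\]
Here $f$ is $e^{-\pi\tr(\xx\xx^\top)}$ times a homogeneous polynomial of degree $n$. In particular $f$ is $\SO(2r)$-finite and $f(0)=0$. By Poisson summation on $\R^{2n}$, the Mellin transform converges for $\operatorname{Re}s>n/2$ and equals
\begin{multline*}
\int_1^\infty t^{\frac n2+s}\sum_{\xx\ne0}\phi(\xx)f(\sqrt t\,g_z^{-1}\xx g)\frac{dt}t\\
+\int_1^\infty t^{\frac n2-s}\sum_{\xx\ne0}\widehat\phi(\xx)\widehat f(\sqrt t\,g_z^\top\xx g^{-\top})\frac{dt}t+\frac{\widehat\phi(0)\widehat f(0)}{s-n/2}.
\end{multline*}
This gives the continuation. Differentiating in $g$ only changes the Schwartz function $f$. The bounds $f(\xx),\widehat f(\xx)=O(\|\xx\|^{-2n-1})$ then give uniform moderate growth.

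If $\chi$ has full rank, the last term vanishes and the sums run over $\xx$ of rank $2r$. By \eqref{height} we have $\|\xx g\|^2\gg\lambda(gg^\top)$ and $\|\xx g^{-\top}\|^2\gg\lambda((gg^\top)^{-1})$. Since $\det g=1$, both are bounded below by a positive power of $\hgt(gg^\top)$. This gives rapid decrease.

As $\Theta_\chi$ is closed, $D\Theta_1=t\partial_t\Theta_0$ on $S\times Y$. Hence $DE_\chi(s)=-s\int_0^\infty\Theta_0\,t^s\frac{dt}t$ for $\operatorname{Re}s>n/2$. The integral continues holomorphically to $s=0$, so $DE_\chi=0$. Finally, a change of trivialization multiplies $t$ by a positive function on $Y$, and multiplies $E_\chi(s)$ by its $s$-th power.
\end{proof}

\subsection{The Fourier coefficients}
We now use the trivialization $\wt B=\R_{>0}\times B$. Poisson summation in $u$ and Proposition \ref{fourier} give
\[
\Theta_\chi=\sum_T\theta_T\,q^T,\qquad\theta_T=\sum_{\vv\in V_T}\chi(\vv)\,s_\vv^*U,
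\]
so that $c_T(E_\chi(s))=\pr_*(t^s\theta_T)$.

As in \cite{Br1}, call $\vv$ \emph{regular} if $v\ne0$ and $w\ne0$. Every vector with $Q(\vv)\ne0$ is regular. For regular $\vv$ in the support of $\chi$ we have, locally uniformly on $S\times B$,
\begin{equation}\label{regular}
R_\vv\gg t\|v\|^2+t^{-1}\|w\|^2\gg t+t^{-1}+\|v\|+\|w\| .
\end{equation}
By Lemma \ref{estimate}, the regular part of $\pr_*(t^s\theta_T)$ therefore converges for all $s$. At $s=0$, replacing $U$ by $U^c$ in it changes it by an exact form on $S_\Gamma\times\Gamma'_T\backslash B$.

\subsection{The nonpositive regular orbits}

\begin{prop}\label{negative}
If $\det T\le0$, the regular vectors of $V_T$ contribute an exact form to $c_T(E_\chi)$.
\end{prop}
\begin{proof}
Let $\vv\in V_T$ be regular, with stabilizer $\Sigma\subset\Gamma\times\Gamma'_T$. Put $\mathcal X=\Sigma\backslash(S\times\wt B)$. Then $\sigma_\vv$ is a section of a vector bundle on $\mathcal X$. Let $\mathcal X_0$ be its zero locus. We claim that the pullback of the Thom class vanishes in $H^n(\mathcal X,\mathcal X\smallsetminus\mathcal X_0)$.

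Multiplication by $z$ identifies the bundle with the flat bundle defined by the action $a\mapsto ga\delta^\top$ of $\Sigma$ on $W$. The section becomes $vyh-zw$. At a zero we have $Tyh=w^\top zw$. If $w$ has rank $r$, this forces $\det T>0$. So in that case $\mathcal X_0$ is empty and the claim holds.

If $w$ has rank less than $r$, consider
\[
W'=\{a\in W\mid a(\ker w)\subset\Span(v)\}.
\]
This rational subspace is stable under $\Sigma$, and the section takes all its values in $W'_\R$. The quotient $W''=\Hom(\ker w,\Q^N/\Span(v))$ is nonzero because $r<N$. It suffices to prove the claim on a finite cover of $\mathcal X$, so we may assume that the bundles $W'_\R$ and $W''_\R$ are oriented. The Thom class of a direct sum is the product of the Thom classes. Our class is therefore the product of a class in $H^*(\mathcal X,\mathcal X\smallsetminus\mathcal X_0)$ with the Euler class of $W''_\R$. This last bundle has structure group $\SL_k(\Z)$ with $k=\dim W''\ge1$. By Sullivan's theorem \cite{Sul}, the real Euler class of such a bundle is zero. This proves the claim.

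It follows that the relative class of $s_\vv^*U^c$ modulo the open set $|\sigma_\vv|>1$ is zero. Hence $s_\vv^*U^c=d\beta_\vv$ on $\mathcal X$, with $\beta_\vv$ supported in $|\sigma_\vv|\le2$. Choose $\beta_\vv$ for one vector in each orbit, and transport it to the others. By \eqref{R} and \eqref{regular}, the invariant form $\sum\chi(\vv)\beta_\vv$ is a locally finite sum with support proper over $S\times B$. Up to sign, its pushforward is the required primitive.
\end{proof}

\subsection{The positive orbits}

\begin{prop}\label{positive}
If $\det T>0$, then $[c_T(E_\chi)]=[\mathcal Z_T(\chi)]$. The integral $a_T(E_\chi)$ converges absolutely and represents $[Z_T(\chi)]$.
\end{prop}
\begin{proof}
We restrict to $S\times\wt B_T$. At a zero of $\sigma_\vv$ the matrix $Tyh=w^\top zw$ is positive definite and symmetric. Write $h=\gamma\gamma^\top$ and $Ty=\gamma k\gamma^{-1}$ with $k\in\SO(r)$. Then $\gamma k\gamma^\top$ is positive definite and symmetric, so $k=1$. The zero locus is therefore
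\[
\wt S_\vv=\{(z,T^{-1},w^\top zw)\mid z\in S_\vv\}.
\]
By Lemma \ref{transverse} and \eqref{chart} it is cut out transversally. Its co-orientation is the tangent space of $\wt B_T$ followed by the normal space of $S_\vv$.

Let $\theta_T^c$ and $\beta_T$ be defined like $\theta_T$, with $U^c$ and $\beta$ in place of $U$. On $\wt B_T$ we have $\tr(Ty)\le r$ and $vyhy^\top v^\top=v'hv'^\top$. Both $v'$ and $w$ have rank $r$. So for $z$ in a compact set, \eqref{height} gives $R_\vv\gg\hgt(h)$. This has two consequences.

First, the locally finite union of the sets $\{|\sigma_\vv|\le1\}$ with $\chi(\vv)\ne0$ has an image in $S_\Gamma\times\Gamma'_T\backslash\wt B_T$ that is proper over $S_\Gamma$. The pullback of a Thom class by a transverse section is the dual of the zero locus. So $\theta^c_T$ represents $\sum\chi(\vv)\wt S_\vv$ in cohomology with supports in this set. Pushing forward along $\R_{>0}$ gives $[\mathcal Z_T(\chi)]$. Pushing forward along $\Gamma'_T\backslash\wt B_T$ gives $i_T[Z_T(\chi)]$, because $\Gamma'_T$ acts freely on $V_T$ and $\wt S_\vv$ maps diffeomorphically onto $S_\vv$.

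Second, $\sum_\vv|\chi(\vv)|e^{-R_\vv/2}$ grows at most polynomially in $\hgt(h)$. By Lemma \ref{estimate}, the forms $\theta_T$, $\theta_T^c$ and $\beta_T$ are then $O(e^{-c\hgt(h)})$ for some $c>0$. They are thus integrable over the complete manifold $\Gamma'_T\backslash\wt B_T$, and Stokes' theorem applies to $\theta_T-\theta_T^c=d\beta_T$. So the integrals of $\theta_T$ and $\theta^c_T$ differ by an exact form on $S_\Gamma$.
\end{proof}

\subsection{The constant term}
The remaining vectors contribute to $c_0(E_\chi)$ the form
\begin{equation}\label{constant}
\pr_*\Bigl(t^s\sum_{v=0\text{ or }w=0}\chi(\vv)\,s_\vv^*U\Bigr)\Big|_{s=0}.
\end{equation}
The continuation to $s=0$ exists, since this expression is the difference of $c_0(E_\chi(s))$ and an entire function of $s$. By Proposition \ref{negative} the form is closed and cohomologous to $c_0(E_\chi)$. We denote its class by $z(\chi)$. Propositions \ref{eis}, \ref{negative} and \ref{positive} now prove Theorem \ref{A}. \qed

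\section{Automorphic forms}

In the rest of the paper $N\ge2r$.

\subsection{Finiteness}
Let $\g$, $\kk$, $\kk_0$ be the complexified Lie algebras of $G'$, $K_\infty=\SO(2r)$ and $K_0=\mathrm U(r)$. Let $\q\subset\g$ be the parabolic subalgebra fixing the point $\Omega_0$ of the Grassmannian, and let $\C_k$ be the fibre of $\mathcal L^k$ at that point. The complex of forms of weight $k$ with coefficients in a $\g$-stable and $K_0$-stable space of functions $\mathcal V$ is the relative Lie algebra complex of $(\q,K_0)$ with values in $\mathcal V\otimes\C_k$. Its cohomology is
\[
H^j_k(\mathcal V)=\Ext^j_{(\g,K_0)}\bigl(U(\g)\otimes_{U(\q)}\C_{-k},\mathcal V\bigr),
\]
where we tacitly take $K_0$-finite vectors. See \cite{KV} for this and for the homological algebra below.

The induced module has highest weight $-k\varpi$, where $\varpi=(\frac12,\dots,\frac12,-\frac12,\dots,-\frac12)$. Let $J_k$ be the kernel of its infinitesimal character, a maximal ideal in the centre $\mathfrak Z$ of $U(\g)$. For $k=N$ this character is \eqref{infchar}. By Wigner's lemma, for every $(\g,K_0)$-module $\mathcal V$,
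\begin{equation}\label{wigner}
J_k\cdot H^j_k(\mathcal V)=0 .
\end{equation}

Let $\mathcal C$ be the space of functions of uniform moderate growth on $\Gamma'\backslash G'$, and $\mathcal C_K$ its subspace of $K_\infty$-finite vectors. For an ideal $J\subset\mathfrak Z$ of finite codimension, the elements of $\mathcal C_K$ killed by a power of $J$ form a space $\mathcal A_J$ of automorphic forms. Franke's theorem \cite[Theorems 7 and 16]{Fr} states that
\begin{equation}\label{franke}
\varinjlim_a\Ext^i_{\mathfrak Z}(\mathfrak Z/J^a,\mathcal C_K)=0\qquad\text{for }i>0 .
\end{equation}
We use it as Su \cite{Su} does for the coherent cohomology of Shimura varieties.

\begin{prop}\label{finite}
With $J=J_k$, the map $H^j_k(\mathcal A_J)\to H^j_k(\mathcal C)=\Mcal^j_k(\Gamma')$ is an isomorphism of finite-dimensional spaces.
\end{prop}
\begin{proof}
The algebra $\q\cap\kk$ is parabolic in $\kk$, with Levi factor $\kk_0$. Consider the Hochschild--Serre spectral sequence of $\q\cap\kk\subset\q$, and take composition series of its finite-dimensional coefficients. This shows that $H^j_k(\mathcal V)$ is built, by subquotients and extensions, from finitely many groups
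\[
\Ext^b_{(\kk,K_0)}(\mathcal N_i,\mathcal V),
\]
where the $\mathcal N_i$ are generalized Verma modules of $\kk$. Let $\Delta$ be the Casimir element of $\kk$, and $c_i$ its eigenvalue on $\mathcal N_i$. Then $\Delta-c_i$ kills the $i$-th group. Expansion in $K_\infty$-types shows that $\Delta-c_i$ is bijective on $\mathcal C/\mathcal C_K$. Hence $H_k^j(\mathcal C_K)=H_k^j(\mathcal C)$.

Let $z_1,\dots,z_l$ generate $J$. By \eqref{franke}, the \v Cech complex of local cohomology gives a finite exact sequence of $(\g,K_\infty)$-modules
\[
0\to\mathcal A_J\to\mathcal C_K\to\bigoplus_a\mathcal C_K[z_a^{-1}]\to\bigoplus_{a<b}\mathcal C_K[(z_az_b)^{-1}]\to\cdots .
\]
By \eqref{wigner} the localized modules have no cohomology. Hence $H^j_k(\mathcal A_J)=H^j_k(\mathcal C_K)$.

For $\mathcal V=\mathcal A_J$, the Ext groups above involve only finitely many $K_\infty$-isotypic components. Each of these is a $J$-power torsion module whose $J$-torsion is finite-dimensional, by Harish-Chandra's finiteness theorem. So it is an Artinian $\mathfrak Z$-module. Thus $H^j_k(\mathcal A_J)$ is Artinian and killed by $J$, hence finite-dimensional.
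\end{proof}

\subsection{Poincar\'e series}
The canonical bundle of $\D$ is $G'$-equivariantly isomorphic to $\mathcal L^{2r}$. On the open set where $\tau$ is defined, the standard section corresponds to the holomorphic volume form $d\tau$. So a form $F$ of weight $N$ and a form $P$ of weight $2r-N$, with degrees adding up to $2r^2-1$, have a product $F\wedge P$ that is a top form on $Y$. Suppose that $F$ is closed and rapidly decreasing, and that $P$ is closed of uniform moderate growth. By Stokes' theorem, $\int_{\Gamma'\backslash Y}F\wedge P$ depends only on the class of $P$. It vanishes if $F$ has a rapidly decreasing primitive.

For $\det T>0$ define the Shalika group
\[
\Sh_T=\bigl\{\smat\alpha b0\delta\in G'\mid T\alpha=\delta T,\ \det\delta=1\bigr\}.
\]
It acts by $(\tau,h)\mapsto((\alpha\tau+b)\delta^{-1},\delta h\delta^\top)$. It preserves $d\tau$ and the standard section of $\mathcal L$, and it multiplies $q^T$ by the unitary character $\ee(\tr(Tb\delta^{-1}))$.

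\begin{prop}\label{poincare}
There is a closed form $P_T$ on $\Gamma'\backslash Y$, of degree $r^2$, weight $2r-N$ and uniform moderate growth, such that
\[
a_T(F)=\int_{\Gamma'\backslash Y}F\wedge P_T
\]
for every closed rapidly decreasing form $F$ of degree $r^2-1$ and weight $N$.
\end{prop}
\begin{proof}
Let $Y_T\subset Y$ be the set of points \eqref{tube} with $(y,h)\in B_T$. It is a submanifold of codimension $r^2$, on which the connected group $\Sh_T$ acts properly with compact quotient. Choose a $\Sh_T$-invariant Thom form $\vartheta_T$ of $Y_T$. We take its support compact modulo $\Sh_T$, inside an invariant tubular neighbourhood on which $\tau$ is defined. View $q^{-T}\vartheta_T$ as a closed form of weight $2r-N$, and put
\[
P_T=\kappa_T\sum_{\gamma\in(\Gamma'\cap\Sh_T)\backslash\Gamma'}\gamma^*(q^{-T}\vartheta_T),
\]
with a constant $\kappa_T$ to be chosen.

The coefficients of $q^{-T}\vartheta_T$ and all their invariant derivatives are bounded. The $\Q$-group $\Sh_T$ has no nontrivial algebraic character. So it is the stabilizer of a rational vector $e$ in a rational representation. If $\gamma$ contributes at $g\in G'$, then $g^{-1}\gamma^{-1}e$ is bounded. The vectors $\gamma^{-1}e$ lie in a lattice, so the number of contributing terms is polynomial in $\|g\|$. This gives uniform moderate growth.

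Unfolding gives $\pm\kappa_T$ times the integral of $(q^{-T}F\wedge d\tau)\wedge\vartheta_T$ over $(\Gamma'\cap\Sh_T)\backslash Y$. The form $q^{-T}F\wedge d\tau$ is an ordinary closed form, bounded on the tube. By the homotopy formula, it differs there from the pullback of its restriction to $Y_T$ by the differential of a bounded form. The tube has finite volume, so by Stokes' theorem the integral equals
\[
\pm\kappa_T\int_{(\Gamma'\cap\Sh_T)\backslash Y_T}q^{-T}F\wedge d\tau .
\]
On $Y_T$ the form $F$ has top degree along $B_T$, so $d\tau$ may be replaced by $dx$. Integrating in $x$ gives $\pm\kappa_TM^{r^2}i_T\,a_T(F)$, with a sign independent of $F$. This determines $\kappa_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is Proposition \ref{finite}. If $\chi$ has full rank, then $E_\chi(C)$ is rapidly decreasing for every smooth chain $C$ on $S_\Gamma$. So the formula
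\[
\int_C\Lambda_\chi(P)=\int_{\Gamma'\backslash Y}E_\chi(C)\wedge P,\qquad C\in H_{d_r}(S_\Gamma),
\]
defines $\Lambda_\chi$. Integration over $C$ commutes with $a_T$, with no sign because $d_r(r^2-1)$ is even. Proposition \ref{poincare} and Theorem \ref{A} give $\int_C\Lambda_\chi(P_T)=a_T(E_\chi(C))=\int_C[Z_T(\chi)]$.
\end{proof}

\subsection{Hecke operators}
We define $Z_T(\chi)$ on $S_M$ to be $Z_T(\rho(g)\chi)$ on $S\times\{g\}$. By \eqref{equiv} this is well defined and equivariant for the Hecke operators of $\GL_N$. The components of $S_M$ are represented by matrices $k_a=\diag(a,1,\dots,1)$ with $a\in\widehat\Z^\times$. For a cycle $C=(C_a)$ on $S_M$ put $E_\chi(C)=\sum_aE_{\rho(k_a)\chi}(C_a)$.

We extend $E_\chi(C)$ to $G'\times\GL_{2r}(\A_f)$ by taking $E_{\omega(g')\chi}(C)$ on $G'\times\{g'\}$. A scalar $c>0$ acts trivially on $Y$, and it acts by $c^{-rN}$ on sections of $\mathcal L^N$. This compensates the factor $|\det g'|^{N/2}$ in $\omega$. So by \eqref{phiequiv} the coefficients of $E_\chi(C)$ are functions on
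\[
\R_{>0}\GL_{2r}(\Q)\backslash\GL_{2r}(\A)/K'(M),
\]
and $\chi\mapsto E_\chi(C)$ is equivariant for the Hecke operators of $\GL_{2r}$. This quotient is a finite union of copies of $\Gamma'\backslash G'$. We take $a_T$ on the identity component, and we extend $P_T$ by zero.

Let $\TT$ and $\TT'$ be the spherical Hecke algebras of $\GL_N$ and $\GL_{2r}$ away from $M$, and put $\st^\vee(g)=\st(g^{-1})$. Let $\m'\subset\TT'$ and $\m\subset\TT$ be the maximal ideals of $\Pi$ and of $\Pi^\vee\boxplus\mathbf 1_m$. The first part of the next lemma is the well-known unramified theta correspondence.

\begin{lem}\label{hecke}
Let $\chi$ be unramified outside $M$.
\begin{enumerate}
\item There is a surjective homomorphism $\mathsf r\colon\TT\to\TT'$ with $\rho(\st)\chi=\omega(\mathsf r(\st))\chi$ and $\mathsf r^{-1}(\m')=\m$.
\item For each $p\nmid M$ there is $\mathsf s_p\in\TT'$ such that $\omega(\mathsf s_p)\chi$ and all its translates have full rank. We have $\mathsf s_p\notin\m'$ for every cuspidal $\Pi$.
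\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathsf T_i$ and $\mathsf T'_i$ be the double cosets at $p$ of $\diag(p1_i,1_{N-i})$ and $\diag(p^{-1}1_i,1_{2r-i})$. Put
\[
\mathsf H(X)=\sum_{i=0}^N(-1)^ip^{\binom i2-ir}\mathsf T_iX^i,\qquad
\mathsf H'(X)=\sum_{i=0}^{2r}(-1)^ip^{\binom i2-\frac{iN}2}\mathsf T'_iX^i .
\]
The factor $\phi_p$ is the characteristic function of $\Mat_{N\times2r}(\Z_p)$. The functions $\rho(\mathsf T_i)\phi_p$ and $\omega(\mathsf T'_i)\phi_p$ are supported on integral matrices. Let $\xx$ be integral of rank $k$ modulo $p$. Counting lattices, their values at $\xx$ are $p^{ir}\binom{N-k}i_p$ and $p^{iN/2}\binom{2r-k}i_p$. The Gaussian binomial theorem gives
\[
\rho(\mathsf H(X))\phi_p(\xx)=\prod_{j=0}^{N-k-1}(1-p^jX),\qquad
\omega(\mathsf H'(X))\phi_p(\xx)=\prod_{j=0}^{2r-k-1}(1-p^jX).
\]
So we define $\mathsf r$ by
\[
\mathsf r(\mathsf H(X))=\mathsf H'(p^mX)\prod_{j=0}^{m-1}(1-p^jX).
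\]
It is surjective. The identity $\rho(\st)\chi=\omega(\mathsf r(\st))\chi$ extends from generators to $\TT$, since $\rho$ and $\omega$ commute. On Satake parameters $(\beta_j)$ for $\GL_N$ and $(\alpha_j)$ for $\GL_{2r}$, the two polynomials take the values
\[
\prod_j\bigl(1-p^{\frac{m-1}2}\beta_jX\bigr)\qquad\text{and}\qquad\prod_j\bigl(1-p^{-\frac{m+1}2}\alpha_j^{-1}X\bigr).
\]
This proves (1).

Take $\mathsf s_p=\mathsf H'(1)\mathsf H'(1)^\vee$. The function $\omega(\mathsf H'(1))\phi_p$ is supported on matrices of rank $2r$, and so are its translates. The Fourier transform fixes $\phi_p$ and exchanges $\omega(\st)$ with $\omega(\st^\vee)$, so it fixes $\omega(\mathsf s_p)\phi_p$. This gives full rank. The eigenvalue of $\mathsf s_p$ vanishes only if some $\alpha_j$ equals $p^{\pm(m+1)/2}$. For cuspidal $\Pi$ this is excluded by the bound $p^{-1/2}<|\alpha_j|<p^{1/2}$ of Jacquet and Shalika \cite{JS2}.
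\end{proof}

\subsection{Cusp forms}
A $K_\infty$-finite function of uniform moderate growth can be paired with the cusp forms in $\Pi^\vee$. This defines its projection to $\Pi$. The projection commutes with $\g$, $K_\infty$ and $\TT'$, so it sends closed forms to closed forms.

We also use the following fact. An automorphic form on the above quotient that is a generalized eigenvector of $\TT'$, with the eigenvalues of $\Pi^\vee$, lies in $\Pi^\vee$. Indeed, the constituents of its non-cuspidal part are constituents of representations induced from cuspidal data on proper Levi subgroups \cite{La}. By \cite{JS2} none of these has the Satake parameters of $\Pi^\vee$ at almost all primes. Strong multiplicity one deals with the cuspidal part.

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{finite}, $P_T$ is cohomologous to a closed form $P$ with automorphic coefficients. The space $\TT'P$ is finite-dimensional. So there is $\st_0\in\TT'\smallsetminus\m'$ such that $\st_0^\vee P$ has coefficients in $\Pi^\vee$.

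Fix $p\nmid M$. Since $\st_0\mathsf s_p\notin\m'$, the Chinese remainder theorem gives $\st\in\TT$ with three properties: $\st\equiv1$ modulo $\m$; $\st$ acts on $H^{d_r}(S_M)$ as the projector to the generalized eigenspace of $\m$; and $\mathsf r(\st)=\st'\mathsf s_p$ with $\st'\in\st_0\TT'$. The form $F=\mathsf s_pE_\chi(C)$ is rapidly decreasing, by Lemma \ref{hecke} and Proposition \ref{eis}. Theorem \ref{A} and Proposition \ref{poincare} give
\[
\int_C[Z_T(\chi)]_\Pi=\int_C[Z_T(\rho(\st)\chi)]=a_T(\st'F)=\int\st'F\wedge P=\int F\wedge\st'^\vee P .
\]
The coefficients of $\st'^\vee P$ lie in $\Pi^\vee$, so we may replace $F$ by $F_\Pi$ in the last integral. Reversing the last two steps gives $a_T(\st'F_\Pi)$. Finally $\st'F_\Pi=\mathsf r(\st)E_\chi(C)_\Pi=E_\chi(C)_\Pi$.
\end{proof}

\section{Span of special cycles}

\subsection{Necessary conditions}
We prove that (1) implies (2) in Theorem \ref{D}. By Theorem \ref{C} there is a cycle $C$ such that $F=E_\chi(C)_\Pi$ has $a_T(F)\ne0$.

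If $J_N$ did not kill $\Pi_\infty$, then by \eqref{wigner} the form $F$ would have a primitive with coefficients in $\Pi$. Proposition \ref{poincare} would then give $a_T(F)=0$. So $\Pi_\infty$ has infinitesimal character \eqref{infchar}.

Unfolding $\int F\wedge P_T$ shows that some form in $\Pi$ has a nonzero period over $(\Gamma'\cap\Sh_T)\backslash\Sh_T$ against the character $\ee(-\tr(Tb\delta^{-1}))$. By strong approximation this is an adelic period. Conjugating by $\diag(T,1)$, we may take $T=1$. The periods of the translates of this form by $\diag(a,a)$, for $a\in\GL_r(\A)$, define a nonzero function of $\det a$ on the profinite group $\R_{>0}\Q^\times\backslash\A^\times$. A nonzero Fourier coefficient of this function is a Shalika period.

Now let $N=2r$. Pair a coefficient of $E_\chi(s)$ with a cusp form $\Phi\in\Pi^\vee$, for $\operatorname{Re}s$ large. As in \cite[\S12]{GJ}, the singular matrices $\xx$ contribute zero by cuspidality. With $f$ as in the proof of Proposition \ref{eis}, the others unfold to a constant multiple of
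\[
\int_{\GL_{2r}(\A)}(f\otimes\phi)(g)\,\Phi(g_zg)\,|\det g|^{r+s/r}\,dg .
\]
This is a finite combination of Godement--Jacquet integrals. It is therefore an entire multiple of $L(\frac12+\frac sr,\Pi^\vee)$ \cite{GJ}. Since $F\ne0$, we get $L(\frac12,\Pi^\vee)\ne0$. The functional equation gives $L(\frac12,\Pi)\ne0$.

\subsection{Modular symbols for $\GL_{2r}$}
Now assume (2). A superscript $\flat$ denotes the objects attached to $2r$ in place of $N$, such as $S^\flat$ and $V^\flat$.

Let $\mathcal V_m$ be the space of polynomials $\nu$ on $\Mat_{2r\times r}$ with $\nu(wa)=\det(a)^m\nu(w)$. With the action $(g\nu)(w)=\nu(g^\top w)$, it is the irreducible representation of $G'$ of highest weight $m\varpi$. Its infinitesimal character is \eqref{infchar}. As $\Pi_\infty$ is unitary and generic, it is cohomological for $\mathcal V_m$; see \cite{GR}.

Take a $(\g,K_\infty)$-cocycle $\kappa$ of degree $r^2+r-1$ with values in $\Pi_\infty\otimes\mathcal V_m$. Each vector $f$ in the finite part $\Pi_{\rm fin}$ then defines a closed rapidly decreasing $\mathcal V_m$-valued form $\eta_f$ on $S^\flat$. It satisfies
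\begin{equation}\label{etaequiv}
\gamma^*\bigl(\eta_{\gamma f}(\gamma^{-\top}w)\bigr)=\det(\gamma)^{-m/2}\eta_f(w),\qquad\gamma\in\GL_{2r}(\Q)^+ .
\end{equation}
Let $v_0=\binom0{1_r}$ and $\vv_0=(v_0,v_0)$. For a small congruence subgroup $\Gamma_0\subset\SL_r(\Z)^2$, put
\[
I(f)=[\SL_r(\Z)^2:\Gamma_0]^{-1}\int_{\Gamma_0\backslash S^\flat_{\vv_0}}\eta_f(v_0).
\]

\begin{prop}[Friedberg--Jacquet, Sun]\label{FJS}
There are $\kappa$ and a vector $f\in\Pi_{\rm fin}$ fixed by $\GL_r(\widehat\Z)\times1$ such that $I(f)\ne0$.
\end{prop}
\begin{proof}
For $f_0\in\Pi_{\rm fin}$ put $f=\int_{\GL_r(\widehat\Z)^2}\mu(\det k_2)^{-1}\diag(k_1,k_2)f_0\,dk_1dk_2$. Let $f_\infty\in\Pi_\infty$ be the value of $\kappa$ on the volume element of $S^\flat_{\vv_0}$, evaluated at $v_0$. Up to a nonzero constant, $I(f)$ is the value at $s_0=\frac{1-m}2$ of
\[
\int(f_\infty\otimes f_0)\bigl(\diag(h_1,h_2)\bigr)\Bigl|\frac{\det h_1}{\det h_2}\Bigr|^{s-\frac12}\mu(\det h_2)^{-1}\,dh_1dh_2 ,
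\]
where the integral is over $\R_{>0}\GL_r(\Q)^2\backslash\GL_r(\A)^2$.

By \cite[Propositions 2.3, 3.1, 3.2]{FJ}, this integral is $L(s,\Pi)$ times a product of normalized local zeta integrals. At the finite places these can all be made nonzero at $s_0$, and almost all equal to $1$. The point $s_0$ is critical for $\Pi$. Sun's theorem \cite{Sun}, in the form \cite[Theorem 6.6.2]{GR}, says that at every critical point the archimedean zeta integral of the cohomological vector $f_\infty$ is nonzero for a suitable $\kappa$.

Finally, $L(s_0,\Pi)$ is a nonzero multiple of $L(\frac{1+m}2,\Pi^\vee)$. This is nonzero by \cite{JS1} if $m\ge1$, and by hypothesis if $m=0$.
\end{proof}

Fix this $\kappa$. For any $f\in\Pi_{\rm fin}$, a test function $\chi_1$ on $V^\flat$, and a small congruence subgroup $\Gamma^\flat\subset\SL_{2r}(\Z)$, put
\[
\ell_0(f,\chi_1)=[\SL_{2r}(\Z):\Gamma^\flat]^{-1}\int_{\Gamma^\flat\backslash Z_1(\chi_1)}\eta_f(w).
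\]
Here the form $\eta_f(w)$ is integrated on the component $S^\flat_{(v,w)}$. By \eqref{equiv} and \eqref{etaequiv}, the function $g\mapsto|\det g|^{-m/2}\ell_0(gf,\rho(g)\chi_1)$ on $\GL_{2r}(\A_f)$ is left invariant under $\GL_{2r}(\Q)^+$. By strong approximation it factors through $\det g\in\Q_{>0}\backslash\A_f^\times=\widehat\Z^\times$. Its average $\ell(f,\chi_1)$ therefore satisfies
\begin{equation}\label{ell}
\ell\bigl(gf,|\det g|^{-m/2}\rho(g)\chi_1\bigr)=\ell(f,\chi_1),\qquad g\in\GL_{2r}(\A_f).
\end{equation}

\subsection{Evaluation near the boundary}
For a test function $\chi$ on $V$, define a test function on $V^\flat$ by
\[
\chi^\flat(v_1,w_1)=\int_{\Mat_{m\times r}(\A_f)}\chi\Bigl(\tbinom{v_1}0,\tbinom{w_1}{w_2}\Bigr)\,dw_2 .
\]
Its partial Fourier transform is $\phi^\flat(\xx)=\phi\binom\xx0$.

\begin{prop}\label{boundary}
Let $f$ be fixed by $K'(M)$ and by $\GL_r(\widehat\Z)\times1$. There is $C\in H_{d_r}(S_M)$ such that $\int_C[Z_1(\chi)]=\ell(f,\chi^\flat)$ for every $\chi$ of level $M$.
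\end{prop}
\begin{proof}
Let $\Gamma^\flat$ be the principal congruence subgroup of level $M$. Rapidly decreasing forms compute cohomology with compact supports \cite[Theorem 5.2]{Bo}. So $\eta_f$ differs from a compactly supported closed form $\eta$ on $\Gamma^\flat\backslash S^\flat$ by the differential of a rapidly decreasing form. By Stokes' theorem, $\eta$ and $\eta_f$ have the same integrals over modular symbols.

Let $\mathcal U=\Mat_{2r\times m}(\R)$ and $L=M\Mat_{2r\times m}(\Z)$. Form the torus bundle
\[
\mathcal T=(\Gamma^\flat\ltimes L)\backslash(S^\flat\times\mathcal U).
\]
To a constant $rm$-form $\nu$ on $\mathcal U$ attach the polynomial $\nu(w_1)\in\mathcal V_m$ defined by
\[
\nu\wedge\bigwedge_{i,j}d(w_1^\top b)_{ij}=\nu(w_1)\,db .
\]
This map is equivariant and nonzero, hence surjective. Using an equivariant section, we view $\eta$ as a closed compactly supported form on $\mathcal T$. It has degree $\dim\mathcal T-d_r$, and degree exactly $rm$ along $\mathcal U$.

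Choose $z_2\in X^{(m)}$ for which no rational projector other than $0$ and $1$ is orthogonal. This excludes only countably many proper submanifolds. For $\varepsilon>0$ define
\[
\iota_\varepsilon\colon\mathcal T\longrightarrow S_{\Gamma(M)},\qquad
(z_1,b)\longmapsto\R_{>0}\cdot\smat1b01\smat{z_1}00{\varepsilon z_2}\smat1b01^\top .
\]
These maps are homotopic. Let $C_0$ be the image under any of them of the Poincar\'e dual of $\eta$. We claim that
\begin{equation}\label{C0}
\int_{C_0}[Z_1(\chi)]=c\,\ell_0(f,\chi^\flat),
\end{equation}
with $c\ne0$ independent of $\chi$. This is clear for $m=0$, so let $m\ge1$.

Fix $\chi$. Suppose that $\vv\in V_1$, that $\chi(\vv)\ne0$, and that $\iota_\varepsilon(z_1,b)\in S_\vv$. We may take $z_1$ in a fixed compact set covering the support of $\eta$. Before rescaling, the squared length of $(a_1,a_2)\in\R^{2r}\oplus\R^m$ is
\[
(a_1-ba_2)^\top z_1^{-1}(a_1-ba_2)+\varepsilon^{-1}a_2^\top z_2^{-1}a_2 .
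\]
The projector $e_\vv$ does not increase lengths, and it has bounded denominators. So for small $\varepsilon$ it maps the standard basis of $\Q^{2r}$ into $\Q^{2r}$. Write $e_\vv=\smat{e_1}{e_{12}}0{e_2}$. The condition $\iota_\varepsilon(z_1,b)\in S_\vv$ says that $e_1$ is orthogonal for $z_1$, that $e_2$ is orthogonal for $z_2$, and that
\[
e_1b+e_{12}-be_2=0 .
\]
By the choice of $z_2$, we have $e_2=0$ or $e_2=1$. In both cases the equations of $S_\vv$ do not involve the coordinate $\varepsilon z_2$. Hence $\iota_\varepsilon$ is transverse to $S_\vv$.

If $e_2=1$, then $e_1$ has rank $r-m$. So $b$ lies in a fixed affine space of dimension $(r-m)m<rm$, and $\eta$ restricts to zero.

If $e_2=0$, then $v=\binom{v_1}0$ and $w=\binom{w_1}{w_2}$, with $\vv_1=(v_1,w_1)\in V_1^\flat$. The preimage of $S_\vv$ is
\[
S^\flat_{\vv_1}\times\{b\mid w_1^\top b=-w_2^\top\}.
\]
The real vectors $\vv$ of this shape form a connected set. So the co-orientation is the product one, up to a sign independent of $\vv$. For fixed $\vv_1$, the periodic measure $\sum_{w_2}\chi(\vv)\delta_{w_2}$ has mean density $\chi^\flat(\vv_1)$. The integral of a constant form $\nu$ over the weighted union of these affine spaces in $\mathcal U/L$ is therefore $\pm\operatorname{covol}(L)\,\chi^\flat(\vv_1)\,\nu(w_1)$. Summing over $\vv_1$ proves \eqref{C0}.

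Finally, put a copy of $C_0$ on each component $k_a$ of $S_M$. We have $(\rho(k_a)\chi)^\flat=\rho(k_a)\chi^\flat$ and $k_af=f$. So the sum of \eqref{C0} over the components is a fixed nonzero multiple of $\ell(f,\chi^\flat)$, and we rescale.
\end{proof}

\subsection{End of the proof of Theorem \ref{D}}
Take $f$ as in Proposition \ref{FJS}, fixed by $K'(M_0)$ for some $M_0\ge3$. View $\vv_0$ in $V$ by adding zero rows. Let $\chi$ be the characteristic function of the integral vectors congruent to $\vv_0$ modulo $M_0$. It has level $M=M_0^2$ and is unramified outside $M$. The function $\chi^\flat$ is a positive multiple of the analogous function on $V^\flat$.

The group $\SL_{2r}(\Z)$ is transitive on the integral vectors of $V_1^\flat$. The stabilizer of $\vv_0$ modulo $M_0$ is $\SL_r(\Z/M_0)\times1$, and it lifts to $\SL_r(\Z)\times1$. So the support of $\chi^\flat$ in $V_1^\flat$ is a single orbit of the principal congruence subgroup of level $M_0$. Moreover each $k_a$ fixes $f$ and $\chi^\flat$. It follows that $\ell(f,\chi^\flat)$ is a nonzero multiple of $I(f)$, and so it is nonzero.

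For $p\nmid M$, consider the function $|\det\xx|^{N/2}\phi_p^\flat(\xx)$ on $\GL_{2r}(\Q_p)$. The action $\omega$ on $\chi$ induces right translation on it. The action $|\det|^{-m/2}\rho$ on $\chi^\flat$ induces left translation. The function is bi-invariant under $\GL_{2r}(\Z_p)$, and the spherical Hecke algebra is commutative. So the right action of $\st'\in\TT'$ equals the left action of $\st'^\vee$. By \eqref{ell},
\[
\ell\bigl(f,(\omega(\st')\chi)^\flat\bigr)=\ell(\st'f,\chi^\flat).
\]

Choose $\st\in\TT$ with $\st\equiv1$ modulo $\m$, acting on $H^{d_r}(S_M)$ as the projector to the generalized eigenspace of $\m$. Then $\mathsf r(\st)f=f$. With $C$ as in Proposition \ref{boundary}, Lemma \ref{hecke} gives
\[
\int_C[Z_1(\chi)]_\Pi=\int_C\bigl[Z_1\bigl(\omega(\mathsf r(\st))\chi\bigr)\bigr]=\ell(\mathsf r(\st)f,\chi^\flat)=\ell(f,\chi^\flat)\ne0 .
\]
This proves that (2) implies (1). \qed

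\end{document}
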